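\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\hT}{\hat\Theta}
\newcommand{\dn}{d^{\nabla}}
\DeclareMathOperator{\rank}{rank}
\newenvironment{pf}[1][Proof.]{\smallskip\noindent{\sl #1}\ }{\hfill$\square$\medskip}

\begin{document}

\title{Reciprocal transformations and local Hamiltonian structures\\
of hydrodynamic type systems without Riemann invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider an $n$-component Hamiltonian system $u_t=v(u)u_x$ of hydrodynamic type, with no assumption on Riemann invariants, on the Jordan form of $v$ or on the signature of the metric. We prove that a reciprocal transformation with flat reciprocal metric is canonical whenever $n\ge5$ and $\rank(v-\lambda E)\ge3$ for all real $\lambda$. For $n\ge 3$, every other algebraic type admits a counterexample. If $v$ is cyclic and has non-zero Haantjes tensor, the conclusion holds for all $n\ge3$. This extends a theorem of Abenda on strictly hyperbolic diagonal systems and answers her question about non-diagonalizable ones. For transformations of several commuting flows, the condition becomes that any $s$ independent combinations of the flows have joint rank at least $2s+1$. We show that it suffices when at most five variables besides $x$ are changed, and that it may fail for six or more. For arbitrarily many flows we give a sufficient bound whose leading term $\frac{\sqrt2}{3}s^{3/2}$ is optimal.
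\end{abstract}

\section{Introduction}

A system of hydrodynamic type
\begin{equation}\label{sys}
u^i_t=\sum_{j=1}^n v^i_j(u)\,u^j_x,\qquad i=1,\dots,n,
\end{equation}
is Hamiltonian in the sense of Dubrovin and Novikov \cite{DN} (a DN system) if $v^i_j=\nabla^i\nabla_jh$ for a density $h(u)$ and a flat metric $g$. The canonical densities of conservation laws of such a system are the flat coordinates (Casimirs), the momentum and the Hamiltonian $h$. When Riemann invariants exist, the system is integrable by the method of Tsarev \cite{Ts}. There are also integrable DN systems which are strictly hyperbolic and have no Riemann invariants \cite{F2}, and Hamiltonian systems with Jordan blocks are the subject of recent work \cite{LPG}.

Two conservation laws of (\ref{sys}) define a reciprocal transformation
\begin{equation}\label{rec2}
d\hat x=B_1dx+A_1dt,\qquad d\hat t=B_2dx+A_2dt.
\end{equation}
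The new system is again of hydrodynamic type, and it carries the reciprocal metric
\begin{equation}\label{met2}
\hat g=g(\Lambda\,\cdot,\Lambda\,\cdot),\qquad \Lambda=\frac{A_2E-B_2v}{B_1A_2-A_1B_2},
\end{equation}
where $E$ is the identity. The transformed Hamiltonian structure is in general nonlocal, since $\hat g$ need not be flat. Ferapontov and Pavlov \cite{FP} computed it, also for transformations which involve several commuting flows. The transformation is called canonical if $B_1,B_2$ are linear combinations of the canonical densities and constants. Ferapontov \cite{F2,F3} determined which canonical transformations preserve flatness, and related them to Lie sphere geometry.

The converse problem was studied by Abenda and Grava \cite{AG} and by Abenda \cite{Ab}. The main result of \cite{Ab} (Theorems 3.2 and 3.5 there) concerns \emph{strictly hyperbolic systems in Riemann invariants}. It states that $\hat g$ can be flat only if the transformation is canonical, provided $n\ge5$. For transformations of one variable $n\ge3$ suffices, with non-zero velocities if $n=3$ and $t$ is changed. The initial metric need not be flat. Abenda asks whether the same holds for non-diagonalizable systems. Later work has extended the transformation rules for Hamiltonian operators under changes of $x$ to dispersive and to general weakly nonlocal operators \cite{LZ,LSV,LOV}, but to our knowledge it does not address this question.

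In this paper we remove the hypotheses of diagonalizability and hyperbolicity, and we allow any number of independent variables. For the transformation (\ref{rec2}) we obtain the following.

\begin{itemize}
\item If $n\ge5$ and $\rank(v-\lambda E)\ge3$ for every real $\lambda$, then a flat reciprocal metric forces the transformation to be canonical (Corollary \ref{cor2}). Complex eigenvalues, multiple eigenvalues and Jordan blocks are all allowed.
\item This algebraic condition is exact. For every pair $(g,v)$ with $n\ge3$ which violates it, there is a DN system of that type with a non-canonical transformation preserving flatness (Theorem \ref{sharp2}).
\item If $v$ is cyclic and its Haantjes tensor does not vanish, the transformation is canonical for every $n\ge3$ (Theorem \ref{haan}). Thus strictly hyperbolic systems without Riemann invariants have no exceptional dimension $n\ge3$.
\end{itemize}

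The first statement is a case of our main result, Theorem \ref{main}, which treats $k$ commuting flows and possibly non-flat initial metrics. Its hypothesis is that every $s$-dimensional space of velocity matrices has a common kernel of codimension at least $2s+1$. We prove that this suffices for systems of every algebraic type if at most five variables besides $x$ are changed. Theorem \ref{sharpk} shows that five cannot be replaced by any larger number. For arbitrary $k$ we prove a sufficient bound $\frac{\sqrt2}{3}s^{3/2}+O(s)$, and we show that its leading term cannot be lowered.

The proof in \cite{Ab} solves the zero curvature equations component by component in Riemann invariants. We use instead the fact that these equations express the total symmetry of a certain quadrilinear form. This idea comes from the theory of flat bilinear forms in submanifold geometry \cite{Mo,DT}, and our rank condition is modelled on the $s$-nullity conditions of do Carmo and Dajczer \cite{dCD}. The Main Lemma of that theory holds up to index five, and fails beyond by an example of Dajczer and Florit (see \cite[Chapter 4]{DT}). We use its counterpart in commutative algebra, due to Migliore and Zanello \cite{MZ}, and supplement it by Lemma \ref{quart}(iii) to reach six variables when $x$ is one of them. The algebra behind our counterexample is that of Stanley \cite{St} and of Dajczer and Florit. The asymptotics agree with those found for Gorenstein Hilbert functions in \cite{MNZ}.

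Some questions remain. For $k\ge3$ we do not describe all the exceptional algebraic types, and for large $s$ the optimal bound is determined only to leading order. As in \cite{Ab}, we deal with the reciprocal metric itself, and not with other flat metrics that the new system may possess.

The paper is organized as follows. In Section 2 we compute the reciprocal curvature without Riemann invariants. In Section 3 we prove the necessary and sufficient conditions for flatness. In Section 4 we construct the non-canonical transformations and give a geometric interpretation of the results.

\section{The reciprocal metric and its curvature}

All objects are smooth and defined on a small ball in $\R^n$. Let $g$ be a non-degenerate metric of any signature, with Levi-Civita connection $\nabla$ and curvature form $R$. We consider flows
\begin{equation}\label{flows}
u_{t^a}=v_a(u)\,u_x,\qquad a=1,\dots,k.
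\end{equation}
We assume that the affinors $v_a$ commute, are self-adjoint, and satisfy the Codazzi equation $(\nabla_Xv_a)Y=(\nabla_Yv_a)X$. For flat $g$ this says that (\ref{flows}) are commuting DN systems, with $v_a$ the Hessian of a density $h_a$. For a strictly hyperbolic diagonal system it says that $g$ is one of the metrics associated to it in \cite{Ts,Ab}.

Let $B_1,\dots,B_k$ be conserved densities, with an invertible matrix of fluxes $M=(M_{ab})$, so that $dM_{ab}=dB_a\circ v_b$. We distinguish two types of reciprocal transformation.

\smallskip
\noindent{\it Type I ($x$ is changed).} Here $t^1=x$, $v_1=E$, $M_{a1}=B_a$, $\hat x=\hat t^1$, and
\[
d\hat t^a=\sum_bM_{ab}\,dt^b,\qquad \Lambda=\sum_b(M^{-1})_{b1}v_b .
\]
{\it Type II ($x$ is fixed).} Here $\hat x=x$, and
\[
d\hat t^a=B_a\,dx+\sum_bM_{ab}\,dt^b,\qquad \Lambda=E-\sum_{a,b}(M^{-1})_{ba}B_av_b .
\]
In both cases $u_{\hat x}=\Lambda u_x$. We assume that $\Lambda$ is invertible and define the \emph{reciprocal metric} by $\hat g=g(\Lambda\,\cdot,\Lambda\,\cdot)$. Further times which are left unchanged do not enter $\hat g$, and we omit them. We denote by $\nu$ the number of changed variables other than $x$, so that $\nu=k-1$ for type I and $\nu=k$ for type II. The transformation (\ref{rec2}) is of type I with $k=2$. The transformations of $x$ alone and of $t$ alone are the two cases with $k=1$.

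We use matrix notation, with a star for the adjoint with respect to $g$ and for the transpose of a $k\times k$ matrix. We write $M^{-*}=(M^{-1})^*$. Put
\[
\Psi=(\nabla B_1,\dots,\nabla B_k),\qquad G=\Psi^*\Psi,\qquad
\Theta=(v_1du,\dots,v_kdu),\qquad \hT=\Theta M^{-1}.
\]
Thus $\Psi$ is a row of vector fields, and $\Theta,\hT$ are rows of vector-valued one-forms. Two self-adjoint affinors $a,b$ commute if and only if $(a\,du)^*\wedge b\,du=0$. Our assumptions therefore give
\begin{equation}\label{basic}
\dn\Theta=0,\qquad \Theta^*\wedge\Theta=0,\qquad dM=\Psi^*\Theta,\qquad (\nabla\Psi)^*\wedge\Theta=0,
\end{equation}
where the last identity is $d^2M=0$. It says that the Hessians of the $B_a$ commute with the $v_b$. For two rows of vector-valued one-forms we set
\[
\Theta\diamond W=\Theta\wedge W^*+W\wedge\Theta^*.
\]
For a $k\times k$ matrix $K$ one has $(\Theta K)\diamond W=\Theta\diamond(WK^*)$ and $\Theta\diamond(\Theta K)=\Theta(K+K^*)\wedge\Theta^*$.

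The next formula is known for flat $g$ \cite{FP} and for diagonal systems with $k\le2$ \cite{AG}. We derive it in the generality needed here.

\begin{proposition}\label{curv}
Let $\omega=\Psi\hT^*-\hT\Psi^*$. The isometry $\Lambda$ carries the Levi-Civita connection of $\hat g$ to $\hat\nabla=\nabla+\omega$, whose curvature is
\begin{equation}\label{Rhat}
\hat R=R+\hT\diamond\big(\nabla\Psi-\tfrac12\hT G\big).
\end{equation}
\end{proposition}

\begin{pf}
From (\ref{basic}) we get $\dn\hT=\hT\wedge\Psi^*\hT$. The form $\theta=\Lambda\,du$ is the first entry of $\hT$ for type I. It equals $du-\hT B$ for type II, where $B$ is the column of densities and $dB=\Psi^*du$. In both cases $\dn\theta=\hT\wedge\Psi^*\theta$ and $\hT^*\wedge\theta=0$. Hence $\dn\theta+\omega\wedge\theta=0$. Since $\omega$ is skew-adjoint, the first assertion follows.

Put $\alpha=\Psi\hT^*$, so that $\omega=\alpha-\alpha^*$. Then
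\[
\dn\omega=\hT\diamond\nabla\Psi-\alpha\wedge\alpha-\alpha^*\wedge\alpha^*,\qquad
\alpha\wedge\alpha^*=0,\qquad \alpha^*\wedge\alpha=\hT G\wedge\hT^*.
\]
Substitution in $\hat R=R+\dn\omega+\omega\wedge\omega$ gives (\ref{Rhat}).
\end{pf}

\begin{definition}
A \emph{tail} for $g$ is a row $W=(w_1du,\dots,w_kdu)$ of self-adjoint Codazzi affinors, commuting with each other and with the $v_b$, such that $R=\Theta\diamond W$.
\end{definition}

By Ferapontov's theorem \cite{F1}, a tail defines the Hamiltonian operator
\[
J^{ij}=g^{ij}\partial_x-g^{is}\Gamma^j_{sl}u^l_x+\sum_a\Big((w_au_x)^i\,\partial_x^{-1}(v_au_x)^j+(v_au_x)^i\,\partial_x^{-1}(w_au_x)^j\Big),
\]
with summation over $s$ and $l$. For flat $g$ and $W=0$ this is the local operator. For $k\le2$ these are the operators which occur in the theorems of \cite{Ab}.

\begin{definition}
The transformation is \emph{canonical} with respect to the tail $W$ if there is a $k\times k$ matrix function $T$ such that
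\begin{equation}\label{can}
\nabla\Psi+WM^*+\Theta T^*=0,\qquad dT=\Psi^*W.
\end{equation}
\end{definition}

The second equation says that $T_{ab}$ is a flux of $B_a$ along the flow of $w_b$. The first says that the flow generated by $B_a$ under $J$ is a constant linear combination of the flows (\ref{flows}), the constants being absorbed in $T$. This is the formulation of \cite{Ab}. If $g$ is flat and $W=0$, then $T$ is constant, and (\ref{can}) means that $B_a+\sum_bT_{ab}h_b$ is an affine function of the flat coordinates. For flat $g$, ``canonical'' refers to $W=0$ unless another tail is named.

\begin{lemma}\label{const}
For a canonical transformation the matrix $C=G+MT^*+TM^*$ is constant, and $\hat R=-\hT C\wedge\hT^*$.
\end{lemma}

\begin{pf}
By (\ref{can}), $\Psi^*\nabla\Psi=-dT\,M^*-dM\,T^*$. Adding the transpose gives $dC=0$. Since $R=\hT\diamond(WM^*)$, formula (\ref{Rhat}) becomes $\hat R=-\hT\diamond\hT(MT^*+\frac12G)$.
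\end{pf}

In the setting of \cite{Ab}, the existence of a tail is a consequence of the flatness of $\hat g$. This remains true whenever the densities are in involution.

\begin{proposition}\label{tail}
If $\hat g$ is flat and the Hessians of the $B_a$ commute with each other, then $g$ has a tail.
\end{proposition}

\begin{pf}
Put $\hat\Psi=-\Psi M^{-*}$. Then $\omega=\Theta\hat\Psi^*-\hat\Psi\Theta^*$, and differentiation gives
\[
Z:=\hat\nabla\hat\Psi=(\hT G-\nabla\Psi)M^{-*}.
\]
The entries of $Z$ are self-adjoint and commute with each other and with the $v_b$. As $\hat\nabla$ is flat, $d^{\hat\nabla}Z=0$, and so $\hat\Psi^*Z$ is closed. Choose $P$ with $dP=\hat\Psi^*Z$ and $P+P^*=\hat\Psi^*\hat\Psi$, and set $W=Z-\Theta P$. Then $\dn W=-\omega\wedge Z+\Theta\wedge dP=0$. Moreover,
\[
\Theta\diamond W=\hT\diamond(\hT G-\nabla\Psi)-\hT G\wedge\hT^*=R
\]
by (\ref{Rhat}).
\end{pf}

The Hessians commute automatically if $k=1$. They also commute if the $v_a$ have a \emph{cyclic vector}, that is, a vector $e$ such that $\A e$ is the whole tangent space, where $\A$ is the algebra generated by $E,v_1,\dots,v_k$. Indeed, every operator commuting with $\A$ then lies in $\A$. Strictly hyperbolic systems are of this kind.

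\section{Necessary and sufficient conditions for a flat reciprocal metric}

In this section we show that, under a rank condition on the velocity matrices, only canonical transformations lead to a flat metric. For a subspace $L\subset\R^k$, define at each point the \emph{joint rank}
\[
\rho(L)=\operatorname{codim}\bigcap_{c\in L}\ker\Big(\sum_ac_av_a\Big).
\]
Our basic condition is
\begin{equation}\label{rk}
\rho(L)\ge2\dim L+1\qquad\text{for every subspace }0\ne L\subset\R^k.
\end{equation}
It implies that the $v_a$ are linearly independent. Write an integer $\tau\ge0$ as $\tau=\binom{j+1}2+i$ with $0\le i\le j$, and put
\[
\delta(\tau)=\binom{j+1}3+\binom i2 .
\]
The function $\delta$ is non-decreasing. We have $\delta(\tau)=0$ for $\tau\le2$, $\delta(3)=\delta(4)=1$, and $\delta(\tau)=\frac{\sqrt2}3\tau^{3/2}+O(\tau)$.

\begin{theorem}\label{main}
Let $g$ have a tail $W$, for instance let $g$ be flat and $W=0$. Suppose that at each point one of the following holds:
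\begin{itemize}
\item[a)] $\nu\le5$, and (\ref{rk}) is satisfied;
\item[b)] the $v_a$ are simultaneously diagonalizable over $\mathbb C$ or have a cyclic vector, and (\ref{rk}) is satisfied;
\item[c)] $\rho(L)\ge2s+1+\delta(s-1)$ for every subspace $L\subset\R^k$ of dimension $s\ge1$.
\end{itemize}
Then $\hat g$ is flat if and only if the transformation is canonical, with a matrix $T$ in (\ref{can}) such that
\begin{equation}\label{quad}
G+MT^*+TM^*=0.
\end{equation}
\end{theorem}

No assumption of involution is made on the densities. For two independent variables and a flat initial metric the statement reads as follows.

\begin{corollary}\label{cor2}
Let (\ref{sys}) be a DN system with momentum density $p$ and Hamiltonian density $h$. Suppose that at each point
\begin{equation}\label{rk2}
n\ge5,\qquad \rank(v-\lambda E)\ge3\quad\text{for all }\lambda\in\R.
\end{equation}
Then the metric (\ref{met2}) is flat if and only if there are constants $\kappa_a,\kappa'_a$, $a=1,2$, such that $B_a-\kappa_ap-\kappa'_ah$ is affine in the flat coordinates and
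\[
g(\nabla B_a,\nabla B_b)=\kappa_aB_b+\kappa_bB_a+\kappa'_aA_b+\kappa'_bA_a,\qquad a,b=1,2.
\]
If only $t$ is changed, (\ref{rk2}) may be replaced by $\rank v\ge3$. If only $x$ is changed, it may be replaced by $n\ge3$.
\end{corollary}

A strictly hyperbolic matrix has $\rank(v-\lambda E)\ge n-1$. Hence Theorem \ref{main} and Proposition \ref{tail} contain Theorems 3.2 and 3.5 of \cite{Ab}. The quadratic relations in the Corollary are those of \cite[Theorem 4.1]{Ab}.

We first prove an algebraic lemma. Let $Q\ne0$ be a symmetric quadrilinear form on a real or complex vector space $\V$. Let $D$ be the span of the bilinear forms $Q(X,Y,\cdot,\cdot)$, and put
\[
r=\dim D,\qquad \ker Q=\{X:Q(X,\cdot,\cdot,\cdot)=0\},\qquad m=\operatorname{codim}\ker Q.
\]
We use two results on Hilbert functions. The first is Macaulay's bound \cite[Theorem 4.2.10]{BH}: a standard graded algebra with $h_2=\tau$ has $h_3\le\tau+\delta(\tau)$. The second is \cite[Theorem 3.2]{MZ}: a graded Artinian Gorenstein algebra with Hilbert function $(1,m,r,m,1)$ and $m\le12$ has $r\ge m$.

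\begin{lemma}\label{quart}
\begin{itemize}
\item[(i)] $m\le r+\delta(\tau)$ for some integer $0\le\tau<r/2$.
\item[(ii)] If $r\le10$, then $m\le r$.
\item[(iii)] If $r\le12$ and $D$ contains a non-degenerate form, then $m\le r$.
\end{itemize}
\end{lemma}

\begin{pf}
We may assume $\ker Q=0$. Put $\beta_XY=Q(X,Y,\cdot,\cdot)\in D$. The rule $\langle\beta_XY,\beta_ZZ'\rangle=Q(X,Y,Z,Z')$ defines a non-degenerate scalar product on $D$.

(i) We follow Moore \cite{Mo}. Choose $X$ such that $\beta_X$ has maximal rank $q$ and $Q(X,X,X,X)\ne0$. Both conditions are generic. Let $N=\ker\beta_X$, let $I$ be the span of the $\beta_ZY$ with $Y\in N$ and $Z\in\V$, and put $\tau=\dim I$.

For $Y\in N$ we have $\beta_{X+\epsilon Z}Y=\epsilon\beta_ZY$. If $\beta_ZY$ were not in $\operatorname{Im}\beta_X$, then $\beta_{X+\epsilon Z}$ would have rank greater than $q$ for small $\epsilon\ne0$. Also $\langle\beta_ZY,\beta_XZ'\rangle=\langle\beta_XY,\beta_ZZ'\rangle=0$. Therefore
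\[
I\subset\operatorname{Im}\beta_X\cap(\operatorname{Im}\beta_X)^\perp .
\]
Since $\beta_XX$ is not null, we obtain $\tau<q\le r-\tau$. Thus $\tau<r/2$ and
\begin{equation}\label{mN}
m=q+\dim N\le r-\tau+\dim N.
\end{equation}
Identify $Y\in N$ with the cubic form $Q(Y,\cdot,\cdot,\cdot)$. The first derivatives of these cubics span $I$. The algebra of constant coefficient differential operators, modulo those which annihilate $N$, has $h_2=\tau$ and $h_3=\dim N$. Macaulay's bound gives $\dim N\le\tau+\delta(\tau)$, and (i) follows.

(ii) Here $\tau\le4$, so $m\le11$ by (i). The algebra of differential operators modulo the annihilator of $Q$ is Gorenstein, with Hilbert function $(1,m,r,m,1)$. Hence $m\le r$ by \cite{MZ}.

(iii) Here $\tau\le5$, and by (\ref{mN}) it suffices to show that $\dim N\le\tau$. For a cubic or a space of cubics $F$, let $F'$ and $F''$ be the spans of its first and second derivatives. Then $F'\subset S^2F''$ and $N'=I$. For a single cubic $f$, the spaces $f'$ and $f''$ have the same dimension $d(f)$, the number of its essential variables.

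Let $\gamma=\sum_iQ(X_i,Z_i,\cdot,\cdot)$ be non-degenerate. The map $Y\mapsto\gamma(Y,\cdot)$ embeds $N$ in $N''$. So it is enough to prove that $\dim N''\le\dim N'$. If $f'=N'$ for some $f\in N$, then $N''=f''$ and we are done. Otherwise $d(f)\le4$ for all $f\in N$. We claim that in this case
\begin{equation}\label{claim}
\dim(f'\cap S^2K)\le\dim K\qquad\text{for every subspace }K\subset f''.
\end{equation}
Regard $f$ as a form without kernel on a space of dimension $d=d(f)$. Let $P_1=\{Y:f(Y,\cdot,\cdot)\in S^2K\}$ and let $P_2$ be the annihilator of $K$. Their dimensions are $p_1=\dim(f'\cap S^2K)$ and $p_2=d-\dim K$. Since $f(P_1,P_2,\cdot)=0$, each of the two spaces embeds in the quadratic forms on the quotient by the other. Hence
\[
p_1\le\binom{d-p_2+1}2,\qquad p_2\le\binom{d-p_1+1}2 .
\]
If $p_1+p_2>d$, these inequalities force $d-p_2\ge2$ and $d-p_1\ge2$. Then $p_1\ge3$ and $d\ge5$, a contradiction. This proves (\ref{claim}).

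Now build up $N$ by adding one cubic $f$ at a time to a subspace $F$. We have $f'\cap F'\subset S^2(f''\cap F'')$, so $\dim(f'\cap F')\le\dim(f''\cap F'')$ by (\ref{claim}). At each step, therefore, the dimension of $F'$ grows at least as much as that of $F''$. Hence $\dim N''\le\dim N'$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{main}.]
Sufficiency is Lemma \ref{const}. Suppose that $\hat g$ is flat.

{\it Step 1: the quartic form.} By (\ref{Rhat}) we have $\hat R=\Theta\diamond\Xi$, where
\begin{equation}\label{Xi}
\Xi=W+\big(\nabla\Psi-\tfrac12\hT G\big)M^{-*}=(\xi_1du,\dots,\xi_kdu).
\end{equation}
The $\xi_a$ are self-adjoint and commute with the $v_b$. Fix a point, with tangent space $\V$, and identify self-adjoint operators with symmetric bilinear forms. Put
\begin{equation}\label{Q}
Q(X,Y,Z,Z')=\sum_a\big(v_a(X,Y)\xi_a(Z,Z')+\xi_a(X,Y)v_a(Z,Z')\big).
\end{equation}
Then
\[
g\big((\Theta\diamond\Xi)(X,Y)Z,Z'\big)=Q(X,Z',Y,Z)-Q(Y,Z',X,Z).
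\]
Thus $\Theta\diamond\Xi=0$ if and only if $Q$ is totally symmetric.

Suppose that $Q\ne0$. Let $U$ be the span of the $v_a$, which we identify with $\R^k$. Put $L=U\cap D$ and $s=\dim L$. The tensor $Q\in S^2D$ is a non-degenerate bilinear form on $D^*$. By (\ref{Q}) it vanishes on any two functionals which annihilate $U$. The restrictions of these functionals to $D$ form the annihilator of $L$ in $D^*$. This subspace is therefore isotropic, and $r-s\le r/2$. Moreover, every form in $L$ vanishes on $\ker Q$. Consequently
\begin{equation}\label{key}
s\ge1,\qquad r\le2s,\qquad \rho(L)\le m.
\end{equation}

{\it Step 2: $Q$ vanishes.} In case c), Lemma \ref{quart}(i) gives $\rho(L)\le2s+\delta(s-1)$, a contradiction. In the other cases it suffices to show that $m\le r$, for then (\ref{key}) contradicts (\ref{rk}).

In case a), if $s\le5$ we apply Lemma \ref{quart}(ii). Otherwise $s=k=6$ and the transformation is of type I. Then $D\supset U$ contains the non-degenerate form $g$, which corresponds to $v_1=E$. So Lemma \ref{quart}(iii) applies.

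In case b), note that every $a\in\A$ is self-adjoint and commutes with the $v_b$ and the $\xi_b$. Hence $Q(aX,Y,\cdot,\cdot)=Q(X,aY,\cdot,\cdot)$, and by symmetry $a$ may be moved between any two arguments of $Q$.

If $e$ is a cyclic vector, it follows that the map $X\mapsto Q(X,e,\cdot,\cdot)$ has image $D$ and kernel $\ker Q$. Thus $m=r$.

If the $v_a$ are diagonalizable, it follows that the complexification of $Q$ is the direct sum of its restrictions to the joint eigenspaces. Both $m$ and $r$ are additive. On an eigenspace each $v_a$ is a multiple of $g$, so the restriction has the form $g\otimes\xi+\xi\otimes g$ and has $r\le2$. Lemma \ref{quart}(i) gives $m\le r$ for each non-zero summand, and hence for $Q$.

{\it Step 3: integration.} In this step we use only that $Q=0$ and that $\rho(L)>\dim L$ for all $L\ne0$. Complete the $v_a$ to a basis of the space of symmetric forms and expand the $\xi_a$ in it. The equation $Q=0$ gives $\Xi=\Theta S$ with $S^*=-S$, and $S$ is smooth. Set
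\[
T^*=-SM^*-\tfrac12M^{-1}G.
\]
Then (\ref{quad}) holds, and (\ref{Xi}) becomes the first equation in (\ref{can}). Apply $\dn$ to that equation. Since
\begin{equation}\label{RPsi}
\dn\nabla\Psi=R\Psi=W\wedge dM^*+\Theta\wedge W^*\Psi,
\end{equation}
we get $\Theta\wedge(W^*\Psi-dT^*)=0$.

Each column of this identity has the form $\sum_av_adu\wedge\eta_a=0$, with scalar one-forms $\eta_a$. At a given point, change the basis of $\R^k$ so that $\eta_1,\dots,\eta_l$ are independent and the others vanish. If $Y$ lies in the common kernel of the $\eta_a$, then $\sum_{a\le l}\eta_a(X)v_aY=0$ for all $X$. Hence $v_1Y=\dots=v_lY=0$. So $v_1,\dots,v_l$ have joint rank at most $l$, which forces $l=0$. Therefore $dT=\Psi^*W$.
\end{pf}

In low dimension the rank condition may be replaced by a differential one. Let $N_v$ be the Nijenhuis tensor of $v$. The Haantjes tensor is
\[
H_v(X,Y)=v^2N_v(X,Y)+N_v(vX,vY)-vN_v(vX,Y)-vN_v(X,vY).
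\]
A strictly hyperbolic system has Riemann invariants if and only if $H_v\equiv0$ \cite{Ha}.

\begin{theorem}\label{haan}
Let $n\ge3$. Suppose that at each point $v$ has a cyclic vector and $H_v\ne0$. Then the conclusion of Theorem \ref{main} holds for the transformation (\ref{rec2}) and any tail $W$.
\end{theorem}

\begin{pf}
Let $\hat g$ be flat. Since $\rank(v-\lambda E)\ge n-1\ge2$ and $n\ge3$, Step 3 applies once we know that $Q=0$. Suppose that $Q\ne0$ at some point. The algebra $\A=\R[v]$ has dimension $n$ and contains every operator which commutes with $v$. We have $m=r$ as in Step 2, and
\[
D\subset\mathcal E:=\operatorname{span}(E,v,\xi_1,\xi_2)\subset\A .
\]
If $s=2$, then $E\in D$, so $r=m=n$ and $\mathcal E=\A$. If $s=1$, then (\ref{key}) gives $n-1\le\rho(L)\le r\le2$. So $n=3$, $r=2$ and $D\not\subset U$, and again $\mathcal E=\A$. This equality persists near the point.

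Consider the affinors $a\in\A$ for which $\dn(a\,du)$ is a sum of terms $\eta\wedge b\,du$, with $\eta$ a one-form and $b\in\A$. They form a module over the smooth functions. This module contains $E$, $v$ and the $w_a$. By (\ref{RPsi}) it also contains the Hessians of the $B_a$. Hence it contains the $\xi_a$, and near our point it contains $v^2$. The Codazzi equation gives
\[
N_v(X,Y)=(\nabla_Yv)vX-(\nabla_Xv)vY=-\dn(v^2du)(X,Y).
\]
Thus $N_v$ is a sum of terms $\eta(X)bY-\eta(Y)bX$ with $[b,v]=0$. Each such term contributes zero to $H_v$, a contradiction.
\end{pf}

In particular, the answer to the question in \cite{Ab} is affirmative for all strictly hyperbolic non-diagonalizable systems with $n\ge3$, near any point where $H_v\ne0$. This includes the three-component integrable systems of \cite{F2}.

\section{Non-canonical transformations and sharpness of the conditions}

In this section $g$ is flat. We show that the hypotheses of Theorem \ref{main} are optimal in the senses described in the Introduction. Non-canonical transformations arise from non-trivial tails of a flat metric, objects studied by Mokhov \cite{Mk} in connection with the associativity equations. The linear system used below is analogous to that of the vectorial Ribaucour transformation \cite{LM}.

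\begin{lemma}\label{real}
Let $g$ and $v_1=E,v_2,\dots,v_k$ be constant. Let $w_1,\dots,w_k$ be constant self-adjoint operators, commuting with each other and with the $v_b$. Suppose that the form (\ref{Q}) with $\xi_a=w_a$ is totally symmetric, and that some $w_a$ is not in the span of the $v_b$. Then near $u=0$ there is a non-canonical transformation of type I with $\hat g$ flat.
\end{lemma}

\begin{pf}
The row $W=(w_adu)$ is a tail for $g$. Consider the linear system
\[
d\Psi=-WM^*-\Theta T^*,\qquad dM=\Psi^*\Theta,\qquad dT=\Psi^*W.
\]
It is Frobenius integrable. Indeed, the derivative of the first right-hand side is $(\Theta\diamond W)\Psi=0$, and the other two are closed because all the operators commute.

Take the solution with $\Psi=0$, $T=0$ and $M$ the identity at $u=0$. Then $B_a=M_{a1}$ has gradient $\Psi_a$ and fluxes $M_{ab}$, and $\Lambda(0)=E$. The transformation is canonical with respect to $W$, and $C=0$ at the origin. By Lemma \ref{const}, $\hat g$ is flat. The Hessian of $B_a$ at the origin is $-w_a$, so the transformation is not canonical for the local operator.
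\end{pf}

\begin{example}\label{bez}
{\rm Let $n=2k$, let $v$ be a constant self-adjoint operator with a cyclic vector, and put $v_a=v^{a-1}$. Let $\chi$ be the characteristic polynomial of $v$. The symmetric polynomial $(\chi(p)-\chi(q))/(p-q)$ has degree $2k-1$, so each of its monomials has an exponent smaller than $k$. Hence
\[
\frac{\chi(p)-\chi(q)}{p-q}=\sum_{a=1}^k\big(p^{a-1}\phi_a(q)+\phi_a(p)q^{a-1}\big),\qquad \deg\phi_1=2k-1.
\]
Put $w_a=\phi_a(v)$. Multiplying by $p-q$ and using $\chi(v)=0$, we find $Q(vX,Y,Z,Z')=Q(X,Y,vZ,Z')$. So $v$ may be moved among all four arguments of $Q$. Since there is a cyclic vector, $Q$ is totally symmetric. Also $w_1$ is not in the span of the $v_a$. Thus Lemma \ref{real} gives a non-canonical transformation.

The greatest common divisor of an $s$-dimensional space of polynomials of degree less than $k$ has degree at most $k-s$. Hence $\rho(L)\ge k+s$. So (\ref{rk}) fails only for $L=\R^k$, and there only by one.}
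\end{example}

For $k=2$ this proves the existence of the non-canonical transformations with $n=4$ which \cite[Remark 3.6]{Ab} infers from a count of equations. We can now show that (\ref{rk2}) is the exact algebraic condition.

\begin{theorem}\label{sharp2}
Let $n\ge3$, let $g$ be a constant metric, and let $v$ be a constant self-adjoint operator. Then every transformation (\ref{rec2}) of $u_t=vu_x$ with $\hat g$ flat is canonical if and only if (\ref{rk2}) holds.
\end{theorem}

\begin{pf}
One implication is Corollary \ref{cor2}. Assume that (\ref{rk2}) fails.

Suppose first that $\rank(v-\lambda E)\le2$ for some real $\lambda$. This is always so when $n=3$. The substitution $x\mapsto x+\lambda t$ replaces $v$ by $v-\lambda E$, and changes neither $g$ nor the span of the canonical densities. So we may take $\lambda=0$.

{\it Rank at most one.} As a bilinear form, $v$ is a multiple of $d\ell\otimes d\ell$ for some non-zero linear function $\ell$. The density $B=\ell^3$ is conserved. Use it to change $t$ alone, with $M(0)=1$. The single entry of (\ref{Xi}) is a multiple of $d\ell\otimes d\ell$, so $Q$ is symmetric and $\hat g$ is flat. The density is not canonical, because all canonical densities have degree at most two.

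{\it Rank two.} On the plane $\V/\ker v$, the operator $v$ induces a non-degenerate form $v(\cdot,\cdot)$ and an operator $\bar v$ which is self-adjoint for it. Choose on this plane a non-zero, traceless, self-adjoint operator $c$ commuting with $\bar v$. One may take the traceless part of $\bar v$, or any such $c$ if $\bar v$ is scalar. Put $w_1=0$ and $w_2(X,Y)=v(cX,Y)$.

The form $w_2(vX,Y)$ is symmetric, so $w_2$ commutes with $v$. The form $Q$ descends to the plane, where its total symmetry is the single equation $\operatorname{tr}c=0$. Finally, $w_2$ vanishes on $\ker v\ne0$ and is not a multiple of $v$, so $w_2\notin\operatorname{span}(E,v)$. Lemma \ref{real} applies.

There remains the case in which $n=4$ and every real eigenvalue has geometric multiplicity one. If $v$ has a cyclic vector, we use Example \ref{bez}. Otherwise $v$ has a non-real eigenvalue of geometric multiplicity two. Then $v=\alpha E+\beta\mathsf j$, with $\beta\ne0$ and $\mathsf j$ a self-adjoint complex structure.

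In this last case $g$ is the real part of the complex bilinear form $g(X,Y)-ig(\mathsf jX,Y)$, which we write as $z_1^2+z_2^2$. Let $c=\operatorname{diag}(1,-1)$ in these coordinates, and put
\[
w_1=c+\frac\alpha\beta\,\mathsf jc,\qquad w_2=-\frac1\beta\,\mathsf jc .
\]
Then $Q=2\operatorname{Re}(dz_1^{\otimes4}-dz_2^{\otimes4})$ is symmetric, and Lemma \ref{real} applies again.
\end{pf}

We turn to the number of independent variables.

\begin{theorem}\label{sharpk}
\begin{itemize}
\item[(i)] For every $\nu\ge6$, and for each of the types I and II, there are commuting DN systems which satisfy (\ref{rk}) and admit a non-canonical transformation with $\hat g$ flat.
\item[(ii)] If $\limsup_{s\to\infty}\varphi(s)s^{-3/2}<\sqrt2/3$, then Theorem \ref{main} becomes false when c) is replaced by the condition $\rho(L)\ge\varphi(\dim L)$ for all $L\ne0$.
\end{itemize}
\end{theorem}

\begin{pf}
Fix $j\ge1$, and let $\mu$ run over the cubic monomials in $y=(y_1,\dots,y_j)$. Take coordinates $y_i,\bar y_i,z_\mu,\bar z_\mu$, and put
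\[
g=2\sum_idy_i\,d\bar y_i+2\sum_\mu dz_\mu\,d\bar z_\mu,\qquad
f=\sum_\mu z_\mu\,\mu(y),\qquad
h_{il}=\frac{\partial^2f}{\partial y_i\partial y_l}\quad(i\le l).
\]
There are $k=\binom{j+1}2$ Hamiltonians $h_{il}$, all bilinear in $y$ and $z$. Their Hessians $v_{il}$ are constant. They take values in the span of the barred directions and vanish on it. So all their products are zero, and $y$ is constant along each flow.

Hence $B_{ii}=y_i^2$ and $B_{il}=2y_iy_l$ $(i<l)$ are conserved densities with constant fluxes. They are not canonical. Consider the transformation
\[
\hat x=x,\qquad d\hat t^{\,il}=B_{il}\,dx+dt^{il}.
\]
Here $\Lambda=E-\sum B_{il}v_{il}$, so $\hat g=g-2\sum B_{il}v_{il}$. By Euler's identity,
\[
\hat g=g-8\sum_\mu dz_\mu\,d\mu=2\sum_idy_i\,d\bar y_i+2\sum_\mu dz_\mu\,d\big(\bar z_\mu-4\mu(y)\big),
\]
which is flat.

We now compute the joint ranks. Let $S^d$ be the space of homogeneous constant coefficient operators of order $d$ in $y$. A subspace $L$ of dimension $s\ge1$ is a subspace of $S^2$. The number $\rho(L)$ is the dimension of the span of the first derivatives of the functions $\sigma f$, $\sigma\in L$. The derivatives in $z$ span all linear forms in $y$. The derivatives in $y$ span a space of linear forms in $z$ isomorphic to $S^1L\subset S^3$. Thus $\rho(L)=j+\dim S^1L$.

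To estimate this dimension, fix a monomial order and consider the $s$ leading monomials $\partial^\beta$ of $L$. Each product $\partial_i\partial^\beta$ is a leading monomial of $S^1L$. Give the pair $(\beta,i)$ the weight $\beta_i+1$. The total weight is $s(j+2)$, and the pairs which produce a given cubic monomial have total weight at most $3$. Therefore
\begin{equation}\label{grow}
\rho(L)\ge j+\tfrac13(j+2)s .
\end{equation}

Since $s\le\binom{j+1}2$, we have $j+2>\sqrt{2s}$. So $\rho(L)>\frac{\sqrt2}3s^{3/2}$, and also $\rho(L)>j$. For large $j$ these two bounds give $\rho(L)\ge\varphi(s)$ for all $L\ne0$. This proves (ii).

For $j=3$ we have $n=26$ and $\nu=6$, and (\ref{grow}) gives $\rho(L)\ge3+5s/3\ge2s+1$ for all $s\le6$. This is (i) for type II and $\nu=6$. The same transformation is of type I if we adjoin the flow $v_1=E$. The densities are still not canonical. Each new subspace $L$ contains an invertible operator, so $\rho(L)=26\ge15$, and (\ref{rk}) still holds.

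For $\nu>6$, add $\nu-6$ Euclidean three-dimensional blocks. For each of them add a flow whose matrix is the projection on that block, and transform its time by the identity. The joint rank of a subspace is the sum of the joint ranks of its projections to the summands. Its dimension is at most the sum of their dimensions. So (\ref{rk}) is preserved.
\end{pf}

\subsection{Flat reciprocal metrics and congruent Legendre maps}

We end with the geometric meaning of Theorem \ref{main} for transformations of type I. Identify the space of flat coordinates with $\V$, and put $\Phi=(\nabla h_1,\dots,\nabla h_k)$. Then $d\Phi=\Theta$, and we may take $\Phi_1=u$. By (\ref{basic}) there is a $k\times k$ matrix $H$ with $dH=\Phi^*d\Phi$ and $H+H^*=\Phi^*\Phi$.

Give $\mathbb E=\R^k\oplus\V\oplus\R^k$ the quadratic form $(p,y,q)\mapsto g(y,y)-2p\cdot q$. The matrix
\[
\mathcal Z=\begin{pmatrix}1_k\\ \Phi\\ H\end{pmatrix}
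\]
satisfies $\mathcal Z^*\mathcal Z=0$ and $\mathcal Z^*d\mathcal Z=0$. Its columns span an isotropic $k$-plane, and we call the resulting map to the isotropic Grassmannian the \emph{Legendre map} of the system. For $k=2$ and Euclidean $g$, this is the setting of Lie sphere geometry used in \cite{F2}.

\begin{corollary}\label{geo}
Let $g$ be flat, and assume the hypotheses of Theorem \ref{main} or of Theorem \ref{haan}. A transformation of type I has flat reciprocal metric if and only if $M$ is the top $k\times k$ block of $\gamma\mathcal Z$ for some isometry $\gamma$ of $\mathbb E$. In that case $\gamma$ carries the Legendre map of the initial system to that of the reciprocal system.
\end{corollary}

\begin{pf}
The rows of $\mathcal Z$ are the trivial and the canonical conservation laws. So the transformation is canonical if and only if $M=K^*\mathcal Z$ for a constant map $K=(K_1,K_2,K_3):\R^k\to\mathbb E$. Explicitly,
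\[
M=K_2^*\Phi-K_3^*-K_1^*H,\qquad \Psi=K_2-\Phi K_1,\qquad T^*=K_1 .
\]
Substitution gives $C=K_2^*K_2-K_1^*K_3-K_3^*K_1=K^*K$. The map $K$ is injective because $M$ is invertible. By Witt's theorem, $K^*K=0$ if and only if $K^*$ is the top block of an isometry $\gamma$. This proves the first assertion.

Write $\hat{\mathcal Z}=\gamma\mathcal ZM^{-1}$, with blocks $1_k,\hat\Phi,\hat H$. Since $\mathcal Z^*\mathcal Z=0$ and $\mathcal Z^*d\mathcal Z=0$, the same identities hold for $\hat{\mathcal Z}$, and
\[
d\hat\Phi^*\otimes d\hat\Phi=d\hat{\mathcal Z}^*\otimes d\hat{\mathcal Z}=\hT^*\otimes\hT .
\]
The $(1,1)$ entry shows that $\hat\Phi_1$ gives flat coordinates for $\hat g$. The velocity matrices $\hat v_a$ of the reciprocal system satisfy $\hT_a=\Lambda\hat v_a\,du$. So the $(1,a)$ entries show that $d\hat\Phi_a=d\hat\Phi_1\circ\hat v_a$. Thus $\hat{\mathcal Z}$ is the matrix attached to the reciprocal system.
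\end{pf}

This extends the characterization of Lie equivalence in \cite{Ab}, stated there for strictly hyperbolic diagonalizable systems with $n\ge5$, to all the systems covered by Section 3.

\begin{thebibliography}{99}

\bibitem{Ab} S. Abenda, Reciprocal transformations and local Hamiltonian structures of hydrodynamic type systems, arXiv:0805.2351.

\bibitem{AG} S. Abenda, T. Grava, Reciprocal transformations and flat metrics on Hurwitz spaces, arXiv:0704.1779.

\bibitem{BH} W. Bruns, J. Herzog, {\it Cohen--Macaulay Rings}, revised edition, Cambridge University Press, 1998.

\bibitem{dCD} M. do Carmo, M. Dajczer, Conformal rigidity, {\it Amer. J. Math.} {\bf 109} (1987), 963--985.

\bibitem{DT} M. Dajczer, R. Tojeiro, {\it Submanifold Theory: Beyond an Introduction}, Springer, 2019.

\bibitem{DN} B. A. Dubrovin, S. P. Novikov, Hamiltonian formalism of one-dimensional systems of hydrodynamic type and the Bogolyubov--Whitham averaging method, {\it Soviet Math. Dokl.} {\bf 27} (1983), 665--669.

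\bibitem{F1} E. V. Ferapontov, Differential geometry of nonlocal Hamiltonian operators of hydrodynamic type, {\it Funct. Anal. Appl.} {\bf 25} (1991), 195--204.

\bibitem{F2} E. V. Ferapontov, Dupin hypersurfaces and integrable Hamiltonian systems of hydrodynamic type which do not possess Riemann invariants, {\it Differential Geom. Appl.} {\bf 5} (1995), 121--152.

\bibitem{F3} E. V. Ferapontov, Nonlocal Hamiltonian operators of hydrodynamic type: differential geometry and applications, {\it Amer. Math. Soc. Transl. Ser. 2} {\bf 170} (1995), 33--58.

\bibitem{FP} E. V. Ferapontov, M. V. Pavlov, Reciprocal transformations of Hamiltonian operators of hydrodynamic type: nonlocal Hamiltonian formalism for linearly degenerate systems, arXiv:nlin/0212026.

\bibitem{Ha} J. Haantjes, On $X_m$-forming sets of eigenvectors, {\it Indag. Math.} {\bf 17} (1955), 158--162.

\bibitem{LM} Q. P. Liu, M. Ma\~nas, Vectorial Ribaucour transformations for the Lam\'e equations, {\it J. Phys. A} {\bf 31} (1998), L193--L200.

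\bibitem{LZ} S.-Q. Liu, Y. Zhang, Jacobi structures of evolutionary partial differential equations, {\it Adv. Math.} {\bf 227} (2011), 73--130.

\bibitem{LOV} P. Lorenzoni, S. Opanasenko, R. Vitolo, Hamiltonian operators of the first and higher orders: compatibility and reciprocal invariance, arXiv:2612.29030.

\bibitem{LPG} P. Lorenzoni, S. Perletti, K. van Gemst, Hamiltonian formalism for non-diagonalisable systems of hydrodynamic type, arXiv:2505.06220.

\bibitem{LSV} P. Lorenzoni, S. Shadrin, R. Vitolo, Miura-reciprocal transformations and localizable Poisson pencils, arXiv:2301.04475.

\bibitem{MNZ} J. Migliore, U. Nagel, F. Zanello, On the degree two entry of a Gorenstein $h$-vector and a conjecture of Stanley, {\it Proc. Amer. Math. Soc.} {\bf 136} (2008), 2755--2762.

\bibitem{MZ} J. Migliore, F. Zanello, Stanley's nonunimodal Gorenstein $h$-vector is optimal, {\it Proc. Amer. Math. Soc.} {\bf 145} (2017), 1--9; arXiv:1512.01433.

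\bibitem{Mk} O. I. Mokhov, Nonlocal Hamiltonian operators of hydrodynamic type with flat metrics, integrable hierarchies, and the associativity equations, {\it Funct. Anal. Appl.} {\bf 40} (2006), 11--23.

\bibitem{Mo} J. D. Moore, Submanifolds of constant positive curvature I, {\it Duke Math. J.} {\bf 44} (1977), 449--484.

\bibitem{St} R. P. Stanley, Hilbert functions of graded algebras, {\it Adv. Math.} {\bf 28} (1978), 57--83.

\bibitem{Ts} S. P. Tsarev, The geometry of Hamiltonian systems of hydrodynamic type. The generalized hodograph method, {\it Math. USSR Izv.} {\bf 37} (1991), 397--419.

\end{thebibliography}

\end{document}
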